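# A SHORT PROOF OF THE COMPUTATIONAL LIMITS OF DISTRIBUTED SMOOTHING SPLINES

Claude

*Autonomous unpublished manuscript*

Shang and Cheng found the largest number of machines with which an averaged smoothing spline can estimate or test a regression function at the minimax rate. We give a short, self-contained proof of all five of their theorems. The key observation is that the averaged spline multiplies each discrete Fourier coefficient of the *undivided* sample by an explicit weight. A few elementary bounds on these weights give the upper bounds, and a single sine wave gives each lower bound. The proof also removes an $N^{-1}$ remainder from both bias bounds and a regularity condition from the testing theorems. It shows that sample splitting and penalization affect the rates only through one effective dimension.

**1. Introduction.** A divide-and-conquer (D&C) procedure saves time by fitting a model to many small subsamples and averaging the fits. How small can the subsamples be before accuracy is lost? Shang and Cheng [8] answered this question for the regression model

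$$y_l=f(l/N)+\epsilon_l,\qquad l=0,1,\ldots,N-1, \tag{1.1}$$

where $f$ is periodic with smoothness $m$, and the errors are *iid* with mean zero and variance one. The data are dealt out in turn to $s$ machines, so that each holds $n=N/s$ points. Each machine fits a smoothing spline with parameter $\lambda$, and $\bar f$ is the average of the fits. The main result of [8] is a pair of sharp thresholds. With suitable tuning, $\bar f$ is rate optimal for $s=O(N^{2m/(2m+1)})$, and a Wald-type test based on $\bar f$ is rate optimal for $s=O(N^{(4m-1)/(4m+1)})$. Beyond these thresholds, no tuning restores optimality.

The proof in [8] is organized by machine. It diagonalizes a circulant matrix for every pair of machines and recombines the results through long trigonometric sums. We know of no other proof. Random designs are treated in [12] and [6], under stronger restrictions on $s$. For splines, [6] requires $s=o(N^{2m/(2m+1)}/\log N)$ for estimation and $s=o(N^{(4m-3)/(4m+1)}/\log N)$ for testing.

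Our first contribution is to remove the machines from the calculation. All of them use translates of one kernel, so $\bar f$ is an ordinary kernel estimate on the full sample. Its Fourier coefficients are

$$c_k(\bar f)=w_k\,\tilde y_k,$$

where $\tilde y$ is the discrete Fourier transform of all $N$ responses and the weights $w_k$ are explicit. Parseval's identity then gives the variance, and one application of the Cauchy–Schwarz inequality gives the $L^2$ bias. No passage between empirical and integrated norms is needed.

Our second contribution is a single treatment of the three testing theorems. The same formula makes the test statistic a weighted sum of independent chi-square variables, with weights in $[0,1]$. Normality, power and loss of power all follow from one decomposition of this sum. The block-matrix traces of [8] disappear, and so does its division into cases according to the size of $n\lambda^{1/(2m)}$.

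Several ingredients are classical. The Fourier solution for one periodic spline goes back to Cogburn and Davis [2], Wahba [11] and Craven and Wahba [3]. Gautschi [4] showed that linear, translation-invariant schemes act through "attenuation factors", of which the $w_k$ are an instance. The identity in our bias bound is the error formula of the Wiener filter, whose relation to splines is developed in [10]. Averaging over shifts also simplifies the Fourier error analysis of [1]. From [8] we retain the use of high-frequency alternatives and the splitting of the statistic into signal, cross and noise terms. What we add is the reduction of the averaged estimate to one multiplier, and the short deductions from it.

Theorems 3.1, 3.2 and 4.1–4.3 below each imply the theorem of [8] with the same number. No result of the papers just cited is used in their proofs.

**2. Smoothing Spline Model.** Let $\mathbb I=[0,1]$ with its endpoints identified, and fix $m\ge1$. For $k\in\mathbb Z$ write

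$$e_k(t)=\exp(2\pi\sqrt{-1}\,kt),\qquad c_k(g)=\int_{\mathbb I}g\,e_{-k},\qquad \kappa_k=(2\pi|k|)^{-2m}\ \ (k\ne0),\qquad \kappa_0=0 .$$

The periodic Sobolev space $S^m(\mathbb I)$ consists of the real functions $g$ with $c_0(g)=0$ and

$$J(g):=\sum_{k\ne0}|c_k(g)|^2/\kappa_k<\infty .$$

This is the space of [8] in complex notation. For integer $m$ we have $J(g)=\int_{\mathbb I}(g^{(m)})^2$. Let $J(\cdot,\cdot)$ be the associated bilinear form and $\|\cdot\|_2$ the $L^2(\mathbb I)$ norm.

Since $\sum_k\kappa_k<\infty$, Fourier series in $S^m(\mathbb I)$ converge absolutely and point evaluations are continuous. Summing such a series over a grid of $p$ points gives the aliasing formula

$$\frac1p\sum_{l=0}^{p-1}g(l/p)\,e_{-k}(l/p)=\sum_{q\equiv k\ (p)}c_q(g), \tag{2.1}$$

where $q\equiv k\ (p)$ denotes congruence modulo $p$.

Throughout, $N=sn$ with positive integers $s$ and $n$, and $\lambda>0$. Machine $j\in\{1,\ldots,s\}$ receives the points $t_{i,j}=(i-1)/n+(j-1)/N$, $1\le i\le n$, and the corresponding responses $Y_{i,j}$ from (1.1). The local and averaged estimates are

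$$\widehat f_j=\arg\min_{g\in S^m(\mathbb I)}\Big\{\frac1{2n}\sum_{i=1}^n\big(Y_{i,j}-g(t_{i,j})\big)^2+\frac\lambda2J(g)\Big\},\qquad \bar f=\frac1s\sum_{j=1}^s\widehat f_j . \tag{2.2}$$

Define

$$\tilde y_k=\frac1N\sum_{l=0}^{N-1}y_l\,e_{-k}(l/N),\qquad \Lambda_k=\sum_{q\equiv k\ (n)}\kappa_q,\qquad w_k=\frac{\kappa_k}{\lambda+\Lambda_k}.$$

LEMMA 2.1. *(Multiplier Formula) For every $k\in\mathbb Z$, we have $c_k(\bar f)=w_k\tilde y_k$.*

The weights form a low-pass filter. With $h=\lambda^{1/(2m)}$, its cutoff is of the order of the *effective dimension*

$$D:=\min\{n,\,1/h\}.$$

The next lemma makes this precise. Call an integer $k$ *low* if $-n/2<k\le n/2$, and *high* otherwise. Each residue class modulo $n$ has exactly one low member.

LEMMA 2.2. *(Size of the Weights)*

(a) *We have $w_0=0$ and $w_k=w_{-k}\ge0$. The weights in any class modulo $n$ sum to at most $1$.*

(b) *For $k\neq0$, $w_k\le(D/|k|)^{2m}$. Moreover, $\sum_kw_k^2\le3D$.*

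(c) *The $\kappa_q$ over the high members $q$ of any class modulo $n$ sum to at most $n^{-2m}/4$.*

(d) *If $1\le|k|\le D/8$, then $w_k\ge1/2$.*

In asymptotic statements, $s$, $n$ and $\lambda$ may depend on $N$. The constants in $\lesssim$ and $\asymp$ do not depend on these four quantities. We fix $C>0$ and put $\mathcal B=\{f\in S^m(\mathbb I):J(f)\le C\}$.

**3. Minimax Optimal Estimation.** Let $f_0$ be the true regression function. The mean squared error splits into variance and squared bias:

$$\mathrm{MSE}_{f_0}(\bar f):=E\|\bar f-f_0\|_2^2=E\|\bar f-E\bar f\|_2^2+\|E\bar f-f_0\|_2^2 .$$

Its minimax order over $\mathcal B$ is $N^{-2m/(2m+1)}$; see [9]. Both theorems of this section hold for every $N$, every divisor $s$ of $N$ and every $\lambda>0$.

THEOREM 3.1. *(Upper Bounds) For every $f_0\in S^m(\mathbb I)$,*

$$E\|\bar f-E\bar f\|_2^2\le\frac{3D}{N}\le\frac{12}{Nh}\int_0^{\pi nh}\frac{dx}{(1+x^{2m})^2}, \tag{3.1}$$

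$$\|E\bar f-f_0\|_2^2\le J(f_0)\,(\lambda+n^{-2m}). \tag{3.2}$$

These give the bounds of [8] with $b_m=12$ and $c_m=1$, and without their additional $N^{-1}$ terms.

Since $\lambda+n^{-2m}\le2D^{-2m}$, the minimax order is attained whenever $D\asymp D_*:=N^{1/(2m+1)}$. This happens when $\lambda\asymp N^{-2m/(2m+1)}$ and $s=O(N^{2m/(2m+1)})$. It also happens for any smaller $\lambda$ when $s\asymp N^{2m/(2m+1)}$. The next theorem shows that $s$ cannot be taken larger.

THEOREM 3.2. *(Lower Bound) With $a_m=(4\pi)^{-2m}/2$,*

$$\sup_{f_0\in\mathcal B}\|E\bar f-f_0\|_2^2\ge\frac C2\big(2\pi\lceil2D\rceil\big)^{-2m}\ge Ca_mn^{-2m}. \tag{3.3}$$

The corresponding bound in [8] is $C(a_mn^{-2m}-8N^{-1})$, for $1<s<N$. If $s\gg N^{2m/(2m+1)}$, then $n\ll D_*$. The right side of (3.3) is then of larger order than $N^{-2m/(2m+1)}$, whatever the value of $\lambda$.

REMARK 3.1. *By (6.3) below and Lemma 2.2(d), the variance is at least $\lfloor D/8\rfloor/(2N)$. Hence, for $D\ge8$,*

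$$\sup_{f_0\in\mathcal B}\mathrm{MSE}_{f_0}(\bar f)\asymp D/N+D^{-2m}.$$

*For $D<8$, (3.3) keeps this supremum away from zero. Thus $\bar f$ is rate optimal if and only if $D\asymp D_*$.*

**4. Minimax Optimal Testing.** As in [8], the errors are now standard normal, and $H_0:f=0$ is tested against $f\in S^m(\mathbb I)\setminus\{0\}$ by

$$T_{N,\lambda}=\|\bar f\|_2^2,\qquad \phi_{N,\lambda}=I\big(|T_{N,\lambda}-\mu_{N,\lambda}|\ge z_{1-\alpha/2}\,\sigma_{N,\lambda}\big).$$

Here $\mu_{N,\lambda}$ and $\sigma^2_{N,\lambda}$ are the mean and variance of $T_{N,\lambda}$ under $H_0$, and $z_{1-\alpha/2}$ is the standard normal quantile for a fixed $\alpha\in(0,1)$.

The three testing theorems of [8] assume that $h\to0$, that $n\to\infty$, and that $nh$ has a limit in $[0,\infty]$. The first two conditions together say that $D\to\infty$. We do not need the third.

THEOREM 4.1. *(Testing Consistency) We always have*

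$$\lfloor D/8\rfloor/4\le N^2\sigma_{N,\lambda}^2\le6D. \tag{4.1}$$

*If $D\to\infty$, then $(T_{N,\lambda}-\mu_{N,\lambda})/\sigma_{N,\lambda}\xrightarrow{d}N(0,1)$ under $H_0$.*

The test therefore has asymptotic size $\alpha$. Its power is governed by the separation rate $d_{N,\lambda}=(\lambda+n^{-2m}+\sigma_{N,\lambda})^{1/2}$.

THEOREM 4.2. *(Upper Bound) For each $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, $\alpha$ and $C$, such that whenever $D\ge32$,*

$$\inf_{f\in\mathcal B,\ \|f\|_2\ge C_\varepsilon d_{N,\lambda}}P_f(\phi_{N,\lambda}=1)\ge1-\varepsilon .$$

*In particular, this holds for all large $N$ if $D\to\infty$.*

Put $D_{**}=N^{2/(4m+1)}$. The minimax separation rate is $d^*:=N^{-2m/(4m+1)}=D_{**}^{-m}$; see [5]. By (4.1), $d_{N,\lambda}^2\asymp D^{-2m}+D^{1/2}/N$ for $D\geq 8$. Hence the test attains $d^*$ whenever $D\asymp D_{**}$.

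This happens when $\lambda\asymp N^{-4m/(4m+1)}$ and $s=O(N^{(4m-1)/(4m+1)})$. It also happens for any smaller $\lambda$ when $s\asymp N^{(4m-1)/(4m+1)}$. Again the bound on $s$ is sharp.

THEOREM 4.3. *(Lower Bound) Let $D\to\infty$ and $D/D_{**}\to0$. The latter condition holds for every choice of $\lambda$ if $s\gg N^{(4m-1)/(4m+1)}$. Then there are positive numbers $\beta_N\to\infty$ such that*

$$\limsup_{N\to\infty}\ \inf_{f\in\mathcal B,\ \|f\|_2\ge\beta_Nd^*}P_f(\phi_{N,\lambda}=1)\le\alpha. \tag{4.2}$$

REMARK 4.1. *Conclusion (4.2) also holds if $D/D_{**}\to\infty$, as we check at the end of the Appendix. Passing to subsequences, we see that when $D\to\infty$ the test is rate optimal if and only if $D\asymp D_{**}$.*

**5. Discussions.** It was suggested in [8] that splitting the sample acts as a form of regularization. Lemma 2.1 exhibits the mechanism. An ideal continuous-data spline has weights $\kappa_k/(\kappa_k+\lambda)$. The distributed spline has weights

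$$w_k=\frac{\kappa_k}{\kappa_k+R_k},\qquad R_k:=\lambda+\sum_{q\equiv k\ (n),\ q\ne k}\kappa_q . \tag{5.1}$$

Frequencies that a single machine cannot distinguish from $k$ are thus added to the penalty. Both thresholds follow from the constraint $D\le n=N/s$:

- Optimal estimation needs $D\asymp D_*$, so $s\lesssim N/D_*=N^{2m/(2m+1)}$.
- Optimal testing needs $D\asymp D_{**}$, so $s\lesssim N/D_{**}=N^{(4m-1)/(4m+1)}$.

A quantity similar to $1/D$ appears in [7] as the bandwidth of a penalized spline, with the number of knots in the role of $n$. Our argument depends on the subsamples being translates of one grid, and makes no claim about random designs.

**6. Appendix.** We prove the statements in the order in which they appeared.

6.1. *Proofs in Section 2.*

PROOF OF LEMMA 2.1. The criterion in (2.2) is a continuous, coercive and strictly convex quadratic on the Hilbert space $(S^m(\mathbb I),J)$. Its minimizer is therefore the unique solution of

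$$\lambda J(\widehat f_j,g)=\frac1n\sum_{i=1}^n\big(Y_{i,j}-\widehat f_j(t_{i,j})\big)g(t_{i,j})\qquad\text{for all }g\in S^m(\mathbb I). \tag{6.1}$$

In particular, it is linear in the responses. By linearity in $g$, (6.1) also holds for complex $g$.

Let $W$ be the fit of machine 1 to the responses $(n,0,\ldots,0)$, and put $S_k=\sum_{q\equiv k\,(n)}c_q(W)$. Taking $g=e_{-k}$ in (6.1) and using (2.1) gives

$$\lambda\,c_k(W)=\kappa_k(1-S_k)$$

for $k\ne0$. For $k=0$ both sides vanish. Summing over the class of $k$ modulo $n$ yields $\lambda S_k=\Lambda_k(1-S_k)$. Hence $1-S_k=\lambda/(\lambda+\Lambda_k)$, and so $c_k(W)=w_k$.

Translation by $t_{i,j}$ preserves $S^m(\mathbb I)$ and $J$, and carries the grid of machine 1 onto that of machine $j$. The fit of machine $j$ to the response $n$ at $t_{i,j}$ and zero elsewhere is therefore $W(\cdot-t_{i,j})$. By linearity, $\widehat f_j=n^{-1}\sum_iY_{i,j}W(\cdot-t_{i,j})$. The $s$ grids partition the full grid, so

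$$\bar f=\frac1N\sum_{l=0}^{N-1}y_l\,W(\cdot-l/N). \tag{6.2}$$

Taking Fourier coefficients proves the lemma. $\square$

PROOF OF LEMMA 2.2. (a) The weights in the class of $k$ sum to $\Lambda_k/(\lambda+\Lambda_k)$. The other claims are immediate from the definition.

(b) Every class meets $\{1,\ldots,n\}$, so $\Lambda_k\ge(2\pi n)^{-2m}$. Since also $\lambda=h^{2m}$, we get $\lambda+\Lambda_k\ge(2\pi D)^{-2m}$, which is the first claim. Together with $w_k\le1$ and $m\ge1$, it gives

$$\sum_kw_k^2\le2\int_0^\infty\min\{1,(D/x)^4\}\,dx=8D/3 .$$

(c) If $k$ is low, the other members of its class are $k\pm pn$ with $p\ge1$, and $|k\pm pn|\ge(p-\frac12)n$. The sum is thus at most

$$2\sum_{p\ge1}\big(\pi(2p-1)n\big)^{-2m}\le\frac{2n^{-2m}}{\pi^2}\sum_{p\ge1}(2p-1)^{-2}=\frac{n^{-2m}}4 .$$

(d) Such a $k$ is low. With $R_k$ as in (5.1), part (c) gives

$$R_k\le\lambda+n^{-2m}/4\le\tfrac54D^{-2m}\le(4/\pi)^{2m}D^{-2m}\le\kappa_k .$$

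Hence $w_k\ge1/2$. $\square$

6.2. *Proofs in Section 3.*

PROOF OF THEOREM 3.1. The errors are uncorrelated with unit variance, so $E|\tilde y_k-E\tilde y_k|^2=1/N$ for every $k$. By Lemma 2.1, Parseval's identity and Lemma 2.2(b),

$$E\|\bar f-E\bar f\|_2^2=\frac1N\sum_kw_k^2\le\frac{3D}N . \tag{6.3}$$

The integrand in (3.1) is at least $1/4$ on $[0,1]$. The integral is therefore at least $\min\{nh,1\}/4=hD/4$, which completes (3.1).

For the bias, Lemma 2.1 and (2.1) give

$$c_k(E\bar f-f_0)=-(1-w_k)\,c_k(f_0)+w_k\sum_{q\equiv k\ (N),\ q\ne k}c_q(f_0). \tag{6.4}$$

Fix a class $P$ modulo $N$, and let $J_P=\sum_{q\in P\setminus\{0\}}|c_q(f_0)|^2/\kappa_q$. Because $n$ divides $N$, the set $P$ lies in one class modulo $n$. Thus $\sum_{q\in P\setminus\{k\}}\kappa_q\le R_k$ for $k\in P$. The Cauchy–Schwarz inequality and (5.1) now yield

$$|c_k(E\bar f-f_0)|^2\le J_P\big\{(1-w_k)^2\kappa_k+w_k^2R_k\big\}=J_P\,\frac{\kappa_kR_k}{\kappa_k+R_k}\le J_P\min\{\kappa_k,R_k\}.$$

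We sum this over $k\in P$ using Lemma 2.2(c). At most one member of $P$ is low, and for it $R_k\le\lambda+n^{-2m}/4$. The $\kappa_k$ of the high members sum to at most $n^{-2m}/4$. So $P$ contributes at most $J_P(\lambda+n^{-2m}/2)$ to the squared bias. Since $\sum_PJ_P=J(f_0)$, (3.2) follows. $\square$

PROOF OF THEOREM 3.2. For an integer $k\ge1$, let

$$\psi_k(t)=\sqrt{2C\kappa_k}\,\sin(2\pi kt),\qquad\text{so that}\qquad J(\psi_k)=C,\quad\|\psi_k\|_2^2=C\kappa_k . \tag{6.5}$$

Take $f_0=\psi_k$ with $k=\lceil2D\rceil\le2n$. By Lemma 2.2(b), $w_k\le1/4$.

If $N$ divides $2k$, then $f_0$ vanishes at all design points, and $E\bar f=0$. Otherwise $k\not\equiv-k\ (N)$, and (6.4) gives $c_{\pm k}(E\bar f-f_0)=-(1-w_k)c_{\pm k}(f_0)$. In either case,

$$\|E\bar f-f_0\|_2^2\ge(3/4)^2C\kappa_k\ge C\kappa_k/2,$$

which proves (3.3). $\square$

6.3. *Proofs in Section 4.* We abbreviate $T_{N,\lambda}$, $\mu_{N,\lambda}$, $\sigma_{N,\lambda}$ and $z_{1-\alpha/2}$ to $T$, $\mu$, $\sigma$ and $z$. All three proofs use the decomposition (6.8), which we derive first.

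Since $\tilde y_k$ has period $N$ in $k$, Lemma 2.1 gives

$$T=\sum_{r\bmod N}\omega_r|\tilde y_r|^2,\qquad\text{where}\quad\omega_r:=\sum_{q\equiv r\ (N)}w_q^2\le\sup_{q\equiv r\ (N)}w_q\le1 . \tag{6.6}$$

Both inequalities follow from Lemma 2.2(a).

The vectors $u_r=N^{-1/2}(e_r(l/N))_{0\le l<N}$ form an orthonormal basis of $\mathbb C^N$. In this notation $NT=y^TAy$, where $A=\sum_r\omega_ru_ru_r^*$. This Hermitian matrix is real, because $\omega_{-r}=\omega_r$ and $u_{-r}$ is the complex conjugate of $u_r$. Expanding the Gaussian vector $y$ in a real orthonormal eigenbasis of $A$ gives

$$NT=\sum_r\omega_r(\theta_r+Z_r)^2,\qquad N\|E\bar f\|_2^2=\sum_r\omega_r\theta_r^2 . \tag{6.7}$$

Here the $Z_r$ are *iid* standard normal and the $\theta_r$ are the coordinates of $Ey$. The second identity is the first one applied to noiseless data.

Under $H_0$ all $\theta_r$ vanish, so $N\mu=\sum_r\omega_r$ and $N^2\sigma^2=2\sum_r\omega_r^2$. For any $f$, it follows that

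$$\frac{T-\mu}\sigma=U+\rho+V, \tag{6.8}$$

where

$$U=\frac{\sum_r\omega_r(Z_r^2-1)}{N\sigma},\qquad\rho=\frac{\|E\bar f\|_2^2}{\sigma},\qquad V=\frac{2\sum_r\omega_r\theta_rZ_r}{N\sigma}.$$

The law of $U$ does not depend on $f$, and $EU^2=1$. Also, $\omega_r\le1$ and (6.7) give

$$EV^2=\frac{4\sum_r\omega_r^2\theta_r^2}{N^2\sigma^2}\le\frac{4\rho}{N\sigma}. \tag{6.9}$$

PROOF OF THEOREM 4.1. By (6.6) and Lemma 2.2(b) and (d),

$$\frac{\lfloor D/8\rfloor}8\le\sum_kw_k^4\le\sum_r\omega_r^2\le\sum_r\omega_r=\sum_kw_k^2\le3D,$$

which is (4.1). Under $H_0$, (6.8) reduces to $U$, a normalized sum of independent centered variables. Up to an absolute constant, its third-moment Lyapunov ratio is

$$\frac{\sum_r\omega_r^3}{(\sum_r\omega_r^2)^{3/2}}\le\Big(\sum_r\omega_r^2\Big)^{-1/2}\to0 .$$

Lyapunov's central limit theorem gives $U\xrightarrow{d}N(0,1)$. $\square$

PROOF OF THEOREM 4.2. Let $f\in\mathcal B$ satisfy $\|f\|_2\ge C_\varepsilon d_{N,\lambda}$, where $C_\varepsilon>\sqrt C+\sqrt z$. By (3.2),

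$$\|E\bar f\|_2\ge(C_\varepsilon-\sqrt C)\,d_{N,\lambda}.$$

Since $d_{N,\lambda}^2\ge\sigma$, this gives $\rho\ge(C_\varepsilon-\sqrt C)^2>z$.

For $D\ge32$, (4.1) gives $N\sigma\ge1$, so $E(U+V)^2\le2+8\rho$ by (6.9). The test can accept only if $|U+V|>\rho-z$. By Chebyshev's inequality,

$$P_f(\phi_{N,\lambda}=0)\le\frac{2+8\rho}{(\rho-z)^2}.$$

The right side tends to zero as $\rho\to\infty$. It is therefore at most $\varepsilon$ once $C_\varepsilon$ is large enough. $\square$

PROOF OF THEOREM 4.3. It suffices to find $f_N\in\mathcal B$ for which $\beta_N:=\|f_N\|_2/d^*\to\infty$ and $\rho\to0$. Indeed, (6.9) and (4.1) then give $V\to0$ in probability. So (6.8) tends in law to $N(0,1)$, and $P_{f_N}(\phi_{N,\lambda}=1)\to\alpha$.

Take $f_N=\psi_k$ from (6.5), with $k=\lceil D^{1/4}D_{**}^{3/4}\rceil$. Then $k/D_{**}\to0$, so

$$\beta_N=\sqrt C\,\big(D_{**}/(2\pi k)\big)^m\to\infty .$$

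For large $N$ we also have $k<N/2$. Applying (6.6) to noiseless data and using (2.1), we obtain

$$\|E\bar f\|_2^2=\omega_k\|f_N\|_2^2 . \tag{6.10}$$

Every $q\equiv k\ (N)$ has $|q|\ge k$, so $\omega_k\le(D/k)^{2m}$ by (6.6) and Lemma 2.2(b). Finally, $\sigma\asymp D^{1/2}/N$ and $N=D_{**}^{2m+1/2}$. Therefore

$$\rho\lesssim\frac{N\,D^{2m-1/2}}{k^{4m}}\le\frac{D_{**}^{2m+1/2}D^{2m-1/2}}{D^{m}D_{**}^{3m}}=\Big(\frac D{D_{**}}\Big)^{m-1/2}\to0 .\qquad\square$$

PROOF OF REMARK 4.1. Suppose $D/D_{**}\to\infty$. By (4.1), $\sigma\to0$ and $\sigma/(d^*)^2\asymp(D/D_{**})^{1/2}\to\infty$.

Let $f_N$ be a multiple of $\sin(2\pi t)$ with $\|f_N\|_2^2=d^*\sqrt\sigma$. It belongs to $\mathcal B$ for large $N$, and $\|f_N\|_2/d^*\to\infty$. Identity (6.10) with $k=1$ gives $\rho\le d^*/\sqrt\sigma\to0$. The first paragraph of the preceding proof now applies. $\square$
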